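\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rp}{\R_+}
\newcommand{\ind}{\mathbf 1}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{\textbf{A short proof of the stable limit theorem for critical marked Hawkes processes and related branching particle systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Talarczyk (arXiv:2605.02420) proved that a critical marked Hawkes process with marks of tail index $1+\beta$, $0<\beta<1$, converges after rescaling to a $1/(1+\beta)$-stable subordinator in the $M_1$ topology, provided that the kernel has a finite moment of some order larger than $\beta$. We give a short, self-contained proof, which uses neither the resolvent of the kernel nor any renewal theorem. The displacements of the particles enter the equation for the Laplace transform through one nonnegative term, and the integral of this term telescopes. The proof only requires the tail of the kernel to be $o(t^{-\beta})$, and it shows that this condition is necessary. The same identity yields the borderline and finite variance theorems of that paper.
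\end{abstract}

\section{Introduction}\label{sec:intro}

In a Hawkes process \cite{Hawkes} every event raises the rate at which later events occur. In the marked version considered here, events happen at times $\tau_i$ and carry i.i.d.\ nonnegative marks $\eta_i$ with law $\nu$. The counting process $N$ has intensity
\begin{equation*}
 \mu+\sum_{\tau_i<t}\eta_i\,\varphi(t-\tau_i),\qquad t\ge0,
\end{equation*}
where $\mu>0$ and $\varphi$ is a probability density on $\Rp=[0,\infty)$. We take $E\eta_i=1$, which is the critical case. Following Hawkes and Oakes \cite{HawkesOakes}, one can view the events as the particles of a branching system with Poisson immigration, in which $\varphi$ is the density of the distance from a parent to its child.

For processes without marks, scaling limits near criticality were found by Jaisson and Rosenbaum \cite{JR}, and at criticality by Horst and Xu \cite{HorstXu}. Heavy tailed marks were treated by Talarczyk in two papers. Suppose that the tail of $\nu$ is of order $x^{-1-\beta}$ and that of $\varphi$ is of order $t^{-\alpha}$, with $\alpha,\beta\in(0,1)$. For $\alpha<\beta$, the fluctuations of $N$ about its mean have a $(1+\beta)$-stable limit \cite{AT1}. The main theorem of \cite{AT2}, Theorem 2.6 there, covers $\alpha>\beta$ and, more generally, every $\varphi$ with a finite moment of order larger than $\beta$. It states that $T^{-1-\beta}N(T\,\cdot)$ converges to a $\frac1{1+\beta}$-stable subordinator. Theorems 2.8 and 2.9 of \cite{AT2} give the limits for $\alpha=\beta$ and in a finite variance case.

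Our aim is to simplify the proofs of these results. The starting point, as in \cite{AT1,AT2}, is a nonlinear renewal equation for the Laplace functional of one family. In \cite{AT2} its linear part is inverted by means of the resolvent $R=\sum_{k\ge1}\varphi^{*k}$. One then needs upper and lower bounds on $R$ from renewal theory, and estimates of four remainder terms, some of which rely on a bound for the increments of the branching mechanism. The borderline case also uses the exact asymptotics of $R$ and an auxiliary system with a Mittag-Leffler kernel.

We do not invert the linear part. After rescaling, the equation reads
\begin{equation*}
 T^\beta\big(u_T(t)-Eu_T(t+\xi/T)\big)+Ku_T(t)^{1+\beta}=f(t)+o(1),
\end{equation*}
where $\xi$ has density $\varphi$, $f$ is a test function, and $u_T$ is bounded and nonincreasing. The first term is nonnegative. Its integral telescopes and is at most $CT^{\beta-1}E(\xi\wedge aT)$, where $[0,a]$ contains the support of $f$. This tends to zero, so $Ku_T^{1+\beta}\to f$ in $L^1$, which identifies the stable limit. In the other two regimes the integral has a nonzero limit, and it gives the limit equation.

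The Laplace transform formulas of Section \ref{sec:Laplace} appear in \cite[Proposition 3.1]{AT1}. The monotonicity of $u_T$, and its use to bound $u_T$, come from \cite[Corollary 3.3 and Lemma 3.4]{AT2}. We reprove all of these. Integrating a renewal equation so that the tail of the kernel appears is a standard device, as are Abel's inversion and the singular Gronwall argument (cf.\ \cite[Lemma 7.1.1]{Henry}) used in Section \ref{sec:borderline}. Limits of Laplace functionals of age-dependent branching systems were studied earlier in, for example, \cite{KajSagitov}. Recently Wang, Xu and Zhu \cite{WXZ} obtained subordinator limits for nearly critical Hawkes processes with finite variance and finite mean delays. They move each family to its root and estimate the mean of the error. They also use monotonicity of the paths to get $M_1$ convergence, as we do.

Section \ref{sec:result} contains the model and the statements. The main theorem is proved in Sections \ref{sec:Laplace}--\ref{sec:main}, and the two remaining cases in Section \ref{sec:borderline}.

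\section{Results}\label{sec:result}

\textbf{Notation and basic assumptions.}
We work with the particle system of \cite{AT2}. It is specified by a number $\mu>0$, a probability density $\varphi$ on $\Rp$, and the generating function $G$ of a law on $\{0,1,2,\ldots\}$ with mean $1$, other than $\delta_1$. Let $\xi$ have density $\varphi$, and put
\begin{equation*}
 \Phi(t)=P(\xi>t),\quad t\ge0,\qquad\qquad H(x)=G(1-x)-1+x,\quad x\in[0,1].
\end{equation*}

Immigrants form a Poisson process of rate $\mu$ on $\Rp$. Every particle has a random number of children, with generating function $G$, and each child lies to the right of its parent at a distance distributed as $\xi$. All these random choices are independent. By criticality, every family is a.s.\ finite. Let $N(t)$ be the number of particles of all generations in $[0,t]$. The marked Hawkes process corresponds to $G(s)=\int_0^\infty e^{-y(1-s)}\nu(dy)$.

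\begin{assumption}\label{ass:H}
There are $\beta\in(0,1]$ and $K\in(0,\infty)$ such that
\begin{equation*}
 \lim_{x\to0+}\frac{H(x)}{x^{1+\beta}}=K.
\end{equation*}
\end{assumption}

For $\beta<1$ this is one of the conditions in Assumption 2.4 of \cite{AT2}; we do not need the others. It holds for the marked Hawkes process if $y^{1+\beta}\nu((y,\infty))\to c_\nu>0$ as $y\to\infty$. Indeed, by dominated convergence,
\begin{equation*}
 \frac{H(x)}{x^{1+\beta}}=\int_0^\infty(1-e^{-z})\,\frac{\nu((z/x,\infty))}{x^{1+\beta}}\,dz\longrightarrow\frac{c_\nu\Gamma(1-\beta)}{\beta}.
\end{equation*}
If the offspring law has finite variance $\sigma_G^2$, then by Taylor's formula the assumption holds with $\beta=1$ and $K=\sigma_G^2/2$.

We consider the processes
\begin{equation*}
 Y_T(t)=T^{-1-\beta}N(Tt),\qquad t\ge0,\quad T\ge1.
\end{equation*}
Let $L$ be the subordinator with $Ee^{-\theta L(t)}=\exp\{-t\theta^{1/(1+\beta)}\}$ for $\theta,t\ge0$. The main result is as follows.

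\begin{thm}\label{thm:main}
Let Assumption \ref{ass:H} hold with $\beta\in(0,1)$. If
\begin{equation}\label{e:tail}
 \lim_{t\to\infty}t^\beta\Phi(t)=0,
\end{equation}
then, as $T\to\infty$, $Y_T$ converges to $(K^{-1}L(\mu t))_{t\ge0}$, both in finite dimensional distributions and in law in $D([0,\infty))$ with the $M_1$ topology.

Conversely, if $Y_T(1)$ converges in law to $K^{-1}L(\mu)$, then \eqref{e:tail} holds.
\end{thm}

\begin{rem}
a) Theorem 2.6 of \cite{AT2} assumes that $E\xi^{\beta+\delta}<\infty$ for some $\delta>0$. This implies \eqref{e:tail} by Markov's inequality. Condition \eqref{e:tail} is strictly weaker, since it allows $\Phi(t)\sim t^{-\beta}/\log t$.

b) In \cite{AT2} the limit is written as $K^{-1}L$, which is the case $\mu=1$. The immigration rate is missing from that statement, although it is present in the Laplace transform formula used there (see \eqref{e:Laplace} below).
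\end{rem}

The finite dimensional distributions will be described by means of test functions
\begin{equation}\label{e:f}
 f=\sum_{k=1}^m\theta_k\ind_{[0,t_k]},\qquad \theta_k\ge0,\quad t_k\ge0.
\end{equation}
The next statement combines Theorems 2.8 and 2.9 of \cite{AT2}. For Hawkes processes without marks, case b) is due to Horst and Xu \cite{HorstXu}.

\begin{thm}\label{thm:borderline}
Let Assumption \ref{ass:H} hold, together with one of the following:
\begin{itemize}
\item[a)] $\beta<1$ and $t^\beta\Phi(t)\to c_\varphi\in(0,\infty)$ as $t\to\infty$; put $\lambda=1/(c_\varphi\Gamma(1-\beta))$;
\item[b)] $\beta=1$ and $m_\varphi:=E\xi<\infty$; put $\lambda=1/m_\varphi$.
\end{itemize}
Then for every $f$ of the form \eqref{e:f} the equation
\begin{equation}\label{e:v}
 v(t)=\frac{\lambda}{\Gamma(\beta)}\int_0^\infty\big(f(t+s)-Kv(t+s)^{1+\beta}\big)s^{\beta-1}ds,\qquad t\ge0,
\end{equation}
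has exactly one nonnegative bounded solution $v_f$ with compact support. As $T\to\infty$, $Y_T$ converges, in both senses of Theorem \ref{thm:main}, to a nondecreasing c\`adl\`ag process $Y_\infty$ with
\begin{equation*}
 E\exp\Big\{-\sum_{k=1}^m\theta_kY_\infty(t_k)\Big\}=\exp\Big\{-\mu\int_0^\infty v_f(t)dt\Big\}.
\end{equation*}
\end{thm}

In case a), $\lambda/\Gamma(\beta)$ equals the constant $\beta c_{\beta,\varphi}$ of \cite{AT2}.

\section{Proofs}\label{sec:proofs}

Assumption \ref{ass:H} is in force throughout. Fix $f$ as in \eqref{e:f} and $a>0$ with $a\ge\max_kt_k$. The letter $C$ stands for finite constants, which may depend on $f$ but not on $T$ or $t$.

\subsection{The Laplace transform}\label{sec:Laplace}

Put $f_T(t)=T^{-1-\beta}f(t/T)$. Let $(x_i)$ be the positions of all members of a family whose root is at $0$, the root included. A family rooted at $t$ has the same law as $(t+x_i)$. Define
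\begin{equation*}
 g_T(t)=1-E\exp\Big\{-\sum_if_T(t+x_i)\Big\},\qquad \bar g_T(t)=Eg_T(t+\xi),\qquad t\ge0.
\end{equation*}
Like $f_T$, the function $g_T$ is nonincreasing and vanishes on $(aT,\infty)$. In particular $0\le\bar g_T\le g_T\le1$.

Set $u_T(t)=Tg_T(Tt)$. The exponential formula for the Poisson process of immigrants, marked by their independent families, gives
\begin{equation}\label{e:Laplace}
 E\exp\Big\{-\sum_{k=1}^m\theta_kY_T(t_k)\Big\}
 =\exp\Big\{-\mu\int_0^\infty g_T(t)dt\Big\}
 =\exp\Big\{-\mu\int_0^au_T(t)dt\Big\}.
\end{equation}
Conditioning on the children of the root, we get
\begin{equation*}
 e^{f_T}(1-g_T)=G(1-\bar g_T)=1-\bar g_T+H(\bar g_T).
\end{equation*}
Subtracting $1-g_T$ from both sides yields
\begin{equation}\label{e:basic}
 (e^{f_T}-1)(1-g_T)=(g_T-\bar g_T)+H(\bar g_T).
\end{equation}

\subsection{The rescaled equation}

Define
\begin{equation*}
 d_T(t)=T^{1+\beta}(g_T-\bar g_T)(Tt)=T^\beta E\big(u_T(t)-u_T(t+\xi/T)\big).
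\end{equation*}
The functions $u_T$ and $d_T$ are nonnegative and vanish on $(a,\infty)$.

\begin{lem}\label{lem:key}
We have $u_T\le C$ and, as $T\to\infty$,
\begin{equation}\label{e:key}
 d_T(t)+Ku_T(t)^{1+\beta}=f(t)+o(1)\qquad\text{uniformly in }t\ge0.
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{e:telescope}
 \int_t^\infty d_T(r)dr=\int_0^au_T(t+s)\,T^\beta\Phi(Ts)\,ds.
\end{equation}
\end{lem}

\begin{proof}
Since $H'(x)=1-G'(1-x)\ge0$, the function $H$ is nondecreasing. Together with Assumption \ref{ass:H}, this gives $x^{1+\beta}\le CH(x)$ on $[0,1]$. The left side of \eqref{e:basic} is at most $CT^{-1-\beta}$, and both terms on the right are nonnegative. So each of them is at most $CT^{-1-\beta}$. Writing $\bar u_T(t)=T\bar g_T(Tt)$, we obtain
\begin{equation*}
 \bar u_T\le C,\qquad 0\le u_T-\bar u_T\le CT^{-\beta},
\end{equation*}
and hence $u_T\le C$.

Now evaluate \eqref{e:basic} at $Tt$ and multiply by $T^{1+\beta}$. The left side becomes $f(t)+O(1/T)$. The first term on the right becomes $d_T(t)$, and the second becomes
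\begin{equation*}
 T^{1+\beta}H\big(\bar u_T(t)/T\big)=K\bar u_T(t)^{1+\beta}+o(1)=Ku_T(t)^{1+\beta}+o(1).
\end{equation*}
All the errors are uniform in $t$, so \eqref{e:key} follows.

Finally, for every $h\ge0$,
\begin{equation*}
 \int_t^\infty\big(u_T(r)-u_T(r+h)\big)dr=\int_0^hu_T(t+s)ds.
\end{equation*}
Put $h=\xi/T$, take expectations and multiply by $T^\beta$. By Fubini's theorem this is \eqref{e:telescope}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\noindent\textbf{Finite dimensional distributions.}
By \eqref{e:tail}, the function $T^\beta\Phi(Ts)=s^{-\beta}(Ts)^\beta\Phi(Ts)$ is at most $Cs^{-\beta}$ and tends to $0$ for each $s>0$. Since $\beta<1$, Lemma \ref{lem:key} and dominated convergence give
\begin{equation*}
 \int_0^a\abs{f-Ku_T^{1+\beta}}dt=\int_0^ad_T\,dt+o(1)\le C\int_0^aT^\beta\Phi(Ts)ds+o(1)\longrightarrow0.
\end{equation*}
Thus the uniformly bounded functions $u_T$ converge to $(f/K)^{1/(1+\beta)}$ in measure on $[0,a]$. Hence \eqref{e:Laplace} tends to
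\begin{equation*}
 \exp\Big\{-\mu\int_0^a\big(f(t)/K\big)^{\frac1{1+\beta}}dt\Big\}
 =E\exp\Big\{-\sum_{k=1}^m\theta_kK^{-1}L(\mu t_k)\Big\},
\end{equation*}
where the equality holds because $L$ has stationary independent increments. The continuity theorem for Laplace transforms gives the convergence of finite dimensional distributions.

\medskip
\noindent\textbf{The $M_1$ topology.}
For nondecreasing c\`adl\`ag processes, convergence of all finite dimensional distributions implies convergence in law in $M_1$. We recall the standard argument. It rests on two facts from \cite[Corollary 12.5.1 and Section 12.9]{Whitt}. First, monotone functions converge in $M_1$ on $[0,M]$ if they converge pointwise on a dense set containing $0$ and $M$. Second, convergence in $D([0,\infty))$ means convergence on $[0,M]$ for every continuity point $M>0$ of the limit.

Let $T_n\to\infty$. The sequences $(Y_{T_n}(q))_{q\in\Q_+}$ converge in law in the Polish space $\R^{\Q_+}$. By Skorokhod's representation theorem, there are copies of them that converge a.s. Taking right limits recovers copies of the whole paths. By monotonicity, these paths converge a.s.\ at $0$ and at every continuity point of the limit path. So they converge a.s.\ in $M_1$, which gives convergence in law.

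\medskip
\noindent\textbf{Necessity of \eqref{e:tail}.}
Take $f=\ind_{[0,1]}$, $a=1$ and $\kappa=K^{-1/(1+\beta)}$. If $Y_T(1)$ converges in law to $K^{-1}L(\mu)$, then $\int_0^1u_T\,dt\to\kappa$ by \eqref{e:Laplace}. Since $d_T\ge0$, \eqref{e:key} shows that $u_T\le\kappa+o(1)$ uniformly. Therefore $u_T\to\kappa$ in $L^1([0,1])$, and Lemma \ref{lem:key} gives
\begin{equation*}
 T^\beta\Phi(T)\int_0^1u_T\,dt\le\int_0^1d_T\,dt=\int_0^1\big(1-Ku_T^{1+\beta}\big)dt+o(1)\longrightarrow0.
\end{equation*}
As $\kappa>0$, this proves \eqref{e:tail}.
\qed

\subsection{Proof of Theorem \ref{thm:borderline}}\label{sec:borderline}

For a bounded Borel function $w$ on $\Rp$ that vanishes outside some $[0,b]$, put $I_0w=w$ and
\begin{equation*}
 I_\gamma w(t)=\frac1{\Gamma(\gamma)}\int_0^\infty w(t+s)s^{\gamma-1}ds,\qquad\gamma>0.
\end{equation*}
The beta integral gives $I_\gamma I_{\gamma'}=I_{\gamma+\gamma'}$. For $\gamma>0$ the function $I_\gamma w$ is continuous, vanishes outside $[0,b]$ and is bounded by $\|w\|_\infty b^\gamma/\Gamma(\gamma+1)$. Equation \eqref{e:v} reads $v=\lambda I_\beta(f-Kv^{1+\beta})$.

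\medskip
\noindent\textbf{Step 1. Uniqueness.}
Let $v_1,v_2$ be nonnegative bounded solutions that vanish outside $[0,b]$, and let $\Delta=\abs{v_1-v_2}$. Since $x^{1+\beta}$ is Lipschitz on bounded sets, $\Delta\le CI_\beta\Delta$. Iterating, we get
\begin{equation*}
 \Delta\le C^nI_{n\beta}\Delta\le\|\Delta\|_\infty\frac{C^nb^{n\beta}}{\Gamma(n\beta+1)}\longrightarrow0\qquad\text{as }n\to\infty.
\end{equation*}

\noindent\textbf{Step 2. Existence and convergence of Laplace transforms.}
The functions $u_T$ are nonincreasing and uniformly bounded. By Helly's theorem, every sequence $T_n\to\infty$ has a subsequence along which $u_T$ converges pointwise. Call the limit $v$ and put $w=f-Kv^{1+\beta}$. By Lemma \ref{lem:key},
\begin{equation}\label{e:integrated}
 \int_0^au_T(t+s)\,T^\beta\Phi(Ts)\,ds=\int_t^\infty\big(f-Ku_T^{1+\beta}\big)dr+o(1).
\end{equation}
Along the subsequence, the right side tends to $I_1w(t)$.

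In case a), $T^\beta\Phi(Ts)$ is at most $Cs^{-\beta}$ and tends to $c_\varphi s^{-\beta}$. So the left side of \eqref{e:integrated} tends to $c_\varphi\Gamma(1-\beta)I_{1-\beta}v(t)$. In case b), the left side equals $\int_0^\infty u_T(t+s/T)\Phi(s)ds$. If $v$ is continuous at $t$, then $u_T(t+s/T)\to v(t)$ for each $s$ by monotonicity, and so this integral tends to $m_\varphi v(t)$. In both cases,
\begin{equation*}
 I_{1-\beta}v=\lambda I_1w\qquad\text{a.e.}
\end{equation*}
Applying $I_\beta$ gives $I_1v=I_1(\lambda I_\beta w)$, and differentiation gives $v=\lambda I_\beta w$ a.e.

The function $v_f:=\lambda I_\beta w$ is continuous and equals $v$ a.e. It is therefore a nonnegative bounded solution of \eqref{e:v}, and it vanishes outside $[0,a]$. By Step 1 it does not depend on the subsequence. Hence \eqref{e:Laplace} converges to $\exp\{-\mu\int_0^\infty v_f\,dt\}$ as $T\to\infty$.

\medskip
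\noindent\textbf{Step 3. The limit process.}
Since $0\le v_f\le\lambda I_\beta f$, the limit in Step 2 tends to $1$ as $(\theta_1,\ldots,\theta_m)\to0$. By the continuity theorem and Kolmogorov's extension theorem, the finite dimensional distributions of $Y_T$ converge to those of some process $Z$. It satisfies $0\le Z(s)\le Z(t)$ a.s.\ whenever $s\le t$.

Fix $b>0$ and let $V$ be the solution of \eqref{e:v} for $f=\ind_{[0,b]}$. For $t\in[0,b]$, the solution for $f=\ind_{[0,t]}$ is $V(\cdot+b-t)$. Therefore
\begin{equation*}
 Ee^{-Z(t)}=\exp\Big\{-\mu\int_{b-t}^bV(s)ds\Big\}
\end{equation*}
is continuous in $t$. Put $Y_\infty(t)=\inf\{Z(q):q\in\Q,\ q>t\}$. This process is nondecreasing and c\`adl\`ag. For each $t$ we have $Y_\infty(t)\ge Z(t)$ a.s.\ and $Ee^{-Y_\infty(t)}=Ee^{-Z(t)}$, so $Y_\infty$ is a modification of $Z$. Convergence in $M_1$ now follows from the general fact recalled in Section \ref{sec:main}.
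\qed

\end{document}
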